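\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Cheq}{\mathsf{Cheq}}
\newcommand{\Med}{\mathsf{Med}}
\newcommand{\LL}{\mathsf{L}}
\newcommand{\bd}{\mathsf{bd}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Pow}{\mathcal{P}}

\title{Non-finite Axiomatizability between $\Cheq$ and $\Med$,\\ and Undecidability of Finite $\Cheq$-frames}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that no intermediate logic between $\Cheq$ and Medvedev logic is axiomatizable with finitely many variables. We also prove that it is undecidable whether a finite poset of depth at most $10$ is a $\Cheq$-frame, and that $\Cheq$ is $\Pi^0_1$-complete already for formulas in two variables. The number of variables is optimal.
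\end{abstract}

\section{Introduction}

The modal logic $\LL_\infty$ of chequered sets goes back to van Benthem, Bezhanishvili and Gehrke \cite{vBBG03}. Litak \cite{Lit04} studied its intermediate counterpart $\Cheq$ and showed that it is contained in Medvedev logic $\Med$. Maksimova, Skvortsov and Shehtman \cite{MSS79} had proved in 1979 that $\Med$ has no finite axiomatization, and Fontaine \cite{Fon06} showed that it has none even over $\Cheq$.

In 2026, Almeida and Knudstorp \cite{AK26} and, independently, Pawlowski \cite{Paw26} proved that $\Med$ is undecidable. Xiao \cite{Xia26} then showed that $\Cheq$ is not finitely axiomatizable, and that it is undecidable by a reduction from $\Med$. Ji and Xiao \cite{JX26} introduced the logics $\mathsf Y$ of convex hulls and $\mathsf X$ of cross-polytopes, and proved that no logic between $\mathsf Y$ and $\Med$ is finitely axiomatizable. Their interval does not contain $\Cheq$, since $\mathsf X$, $\mathsf Y$ and $\Cheq$ are pairwise incomparable.

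We strengthen both of Xiao's theorems.
\begin{enumerate}
\item No logic between $\Cheq$ and $\Med$ is axiomatizable with finitely many variables. The lower end can even be replaced by $\Cheq\cap\mathsf X\cap\mathsf Y$, so the non-finite axiomatizability theorems of \cite{MSS79,Xia26,JX26} just mentioned are special cases (Theorem~\ref{thm:interval}).
\item It is undecidable whether a finite poset of depth at most $10$ is a $\Cheq$-frame, and no logic between $\Cheq$ and $\Cheq+\bd_{10}$ is recursively axiomatizable. The same holds for $\Med$ with depth $9$ (Theorem~\ref{thm:frames}).
\item The two-variable fragment of $\Cheq$ is $\Pi^0_1$-complete, while its one-variable fragment is decidable (Theorem~\ref{thm:two}).
\end{enumerate}
The second result says that even the \emph{finite} $\Cheq$-frames cannot be defined by a recursively enumerable set of formulas. Two questions are not settled here. We do not know whether some logic between $\Cheq$ and $\Med$ is recursively axiomatizable, nor the least depth at which the second result holds.

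\subsection{Outline of the paper}
Sections~\ref{sec:def} and~\ref{sec:related} fix notation and recall the logics involved. Section~\ref{sec:geo} bounds the dimension of certain faces of a cube. Section~\ref{sec:interval} uses these bounds to prove the first result. Section~\ref{sec:dec} gives a reduction from the periodic domino problem and derives the other two results from it. We do not assume the undecidability of $\Med$.

\section{Definitions}\label{sec:def}

We refer to \cite{CZ97} for background on intermediate and modal logics.

\subsection{Posets as Kripke frames}
A \emph{frame} is a finite poset. A point $x$ \emph{sees} $y$ if $x\le y$, and $x{\uparrow}$ is the set of points that $x$ sees. A \emph{root} is a least point and a \emph{top} is a greatest point. The \emph{depth} of a frame is the largest number of points in a chain. The standard formula $\bd_k$ is valid exactly on the frames of depth at most $k$. An \emph{$\LL$-frame} is a frame validating the logic $\LL$. We say that $\LL$ is \emph{axiomatizable with $s$ variables} if $\LL=\mathsf{IPC}+\Gamma$, where each formula of $\Gamma$ has at most $s$ variables.

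\subsection{Morphisms}
A map $f$ between frames is a \emph{p-morphism} if $f(x{\uparrow})=f(x){\uparrow}$ for all $x$. Validity passes to p-morphic images. If $f$ also preserves the valuations of two models, then $x$ and $f(x)$ satisfy the same formulas.

\begin{lemma}[Jankov, de Jongh; see \cite{CZ97}]\label{lem:jankov}
For every rooted frame $\mathbf F$ there is a formula $\chi(\mathbf F)$ such that a frame $\mathbf G$ refutes $\chi(\mathbf F)$ iff $\mathbf F$ is a p-morphic image of $x{\uparrow}$ for some $x\in\mathbf G$.
\end{lemma}

\subsection{The logic $\Cheq$}
Let $\mathbf V_n$ be the $n$-th power of the two-fork, the frame with a root and two further points, both maximal. Then $\Cheq$ is the logic of the frames $\mathbf V_n$. Its greatest modal companion is $\LL_\infty$.

We identify $\mathbf V_n$ with the set of nonempty faces of the $n$-cube, ordered by reverse inclusion. The vertices of the cube are the subsets of an $n$-element set $N$ of \emph{coordinates}. The faces are the intervals
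\[
[u,v]=\{w: u\subseteq w\subseteq v\},\qquad u\subseteq v\subseteq N.
\]
The coordinates in $v\setminus u$ are \emph{free} in $[u,v]$, and the others are \emph{fixed}. The \emph{dimension} of a face is the number of its free coordinates. The \emph{span} of two faces is the least face containing both. A coordinate is fixed in the span iff it is fixed to the same value in both faces.

Every face is itself a cube. By Lemma~\ref{lem:jankov}, a rooted frame is therefore a $\Cheq$-frame iff it is a p-morphic image of some $\mathbf V_n$. Note also that a face refutes $\neg\alpha$ iff one of its vertices satisfies $\alpha$.

\section{Related logics}\label{sec:related}

\subsection{Medvedev logic}
For a finite nonempty set $W$, the \emph{Medvedev frame} $\mathbf P_0(W)$ consists of the nonempty subsets of $W$ under reverse inclusion. The logic of these frames is $\Med$. Full powersets $\Pow(W)$ will also be ordered by reverse inclusion.

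\begin{lemma}[{\cite[Lemma 4]{MSS79}}]\label{lem:top}
Every rooted frame $\mathbf H$ with a top is a p-morphic image of a Medvedev frame.
\end{lemma}

Given such a p-morphism, restrict it to a minimal set $B$ that is sent to the root, and send $\varnothing$ to the top. This gives a p-morphism from $\Pow(B)$ onto $\mathbf H$ under which only $B$ is sent to the root. We use the lemma in this form.

\subsection{Convex hulls and cross-polytopes}
The following definitions are from \cite{JX26}. For a finite nonempty $S\subseteq\mathbb R^n$, the \emph{hull frame} of $S$ consists of the convex hulls of the nonempty subsets of $S$, under reverse inclusion. The logic of all hull frames is $\mathsf Y$. Medvedev frames are the hull frames of affinely independent sets.

The $n$-dimensional \emph{cross-polytope} is the convex hull of the $n$ unit vectors of $\mathbb R^n$ and their negatives. Its proper faces are simplices. The logic $\mathsf X$ is the logic of the frames of nonempty faces of cross-polytopes, under reverse inclusion.

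\section{Geometric perspective}\label{sec:geo}

Fix a p-morphism $f$ from $\mathbf V_n$ onto a frame $\mathbf F$. We call $f(C)$ the \emph{label} of the face $C$, and a face with label $x$ an \emph{$x$-face}. An $x$-face is \emph{minimal} if none of its proper subfaces is an $x$-face. Let $\delta(x)$ be the largest dimension of a minimal $x$-face. The first lemma is the counting argument behind \cite[Claim 16]{Fon07}.

\begin{lemma}\label{lem:count}
Let $x\in\mathbf F$.
\begin{enumerate}
\item[(a)] The point $x$ has at most $2\delta(x)$ immediate successors.
\item[(b)] If $y_1,y_2,y_3$ are distinct immediate successors of $x$, then $\delta(x)\le\delta(y_1)+\delta(y_2)+\delta(y_3)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $C$ be a minimal $x$-face.

(a) An immediate successor $y$ of $x$ labels a proper subface of $C$, which lies in a facet of $C$. The label of that facet is strictly above $x$ and sees $y$, so it is $y$. There are $2\dim C$ facets.

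(b) Choose a minimal $y_i$-face $A_i$ in $C$ for each $i$. The span of two of these faces has a label in $x{\uparrow}$ that sees two immediate successors of $x$. This label is $x$, so the span is $C$. A coordinate fixed in all three $A_i$ is fixed to the same value in two of them, and hence is fixed in $C$. So each free coordinate of $C$ is free in some $A_i$.
\end{proof}

In the next lemma one successor of $x$ may label minimal faces of large dimension, so part (b) gives no bound. We use connectedness instead.

\begin{lemma}\label{lem:square}
Suppose that $x{\uparrow}$ consists of $x$, three immediate successors $e,e',y$, and two maximal points $\beta,\omega$, where $e$ and $e'$ see both maximal points and $y$ sees $\beta$ but not $\omega$. Then $\delta(x)\le2$.
\end{lemma}

\begin{proof}
Suppose that $C$ is a minimal $x$-face of dimension at least $3$. Call its vertices \emph{black} or \emph{white} according as their label is $\beta$ or $\omega$. Call an edge \emph{mixed} if it has a vertex of each colour. A mixed edge has label $e$ or $e'$. Both labels occur on mixed edges, because an $e$-face or an $e'$-face contains both colours and is connected.

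Only $x$ sees both $e$ and $e'$. Hence two mixed edges in a common proper face of $C$ have the same label. This applies in particular to two mixed edges in a square.

Let $A$ be a facet of $C$ containing a $y$-face. Only $x$ sees both $y$ and $\omega$, so $A$ is entirely black. Thus all white vertices lie in the opposite facet $B$. For a white vertex $v$, let $\lambda(v)$ be the label of the edge joining $v$ to $A$. By considering squares, we see that every mixed edge at $v$ has label $\lambda(v)$, and that $\lambda$ takes equal values on adjacent white vertices.

If $B$ is entirely white, then $\lambda$ is constant. Otherwise every connected component of the set of white vertices meets a mixed edge inside $B$. All these edges have the same label, so $\lambda$ is again constant. In both cases all mixed edges have the same label, a contradiction.
\end{proof}

\section{No logic between $\Cheq$ and $\Med$ is finitely axiomatizable}\label{sec:interval}

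As in \cite{MSS79,Xia26}, we use frames with many copies of one point, and identify copies that agree on the variables of an axiom. For the whole interval, the frames with few copies must be $\Med$-frames, while those with many copies must not be $\Cheq$-frames. We obtain them from a simplex with a cyclic symmetry.

\begin{definition}
Let $\ell$ be an odd prime. Let $W=Z\cup U$ be the disjoint union of two copies of $\Z_\ell$, and let $\Z_\ell$ act on both by translation. The frame $\mathbf Q_\ell$ consists of the orbits $[X]$ of the nonempty sets $X\subseteq W$, where $[X]\le[Y]$ iff $X$ includes a translate of $Y$. A set or its orbit is \emph{mixed} if the set meets both $Z$ and $U$.

The $\ell$ sets $W\setminus\{z\}$, for $z\in Z$, form a single orbit. The frame $\mathbf F_{\ell,k}$ is obtained from $\mathbf Q_\ell$ by replacing this orbit with $k$ incomparable copies $z^1,\dots,z^k$. Each copy is related to the remaining points as the orbit was.
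\end{definition}

\begin{lemma}\label{lem:few}
If $1\le k\le\ell$, then $\mathbf F_{\ell,k}$ is a $\Med$-frame.
\end{lemma}

\begin{proof}
Send the $\ell$ sets $W\setminus\{z\}$ onto $z^1,\dots,z^k$ in any way, and send every other nonempty set to its orbit. This is a p-morphism from $\mathbf P_0(W)$ onto $\mathbf F_{\ell,k}$.
\end{proof}

\begin{lemma}\label{lem:orbits}
Let $X\subsetneq W$ be mixed. If $|X|=3$, then $[X]$ satisfies the hypothesis of Lemma~\ref{lem:square}, with $e$ and $e'$ mixed. If $|X|\ge4$, then $[X]$ has three distinct mixed immediate successors in $\mathbf Q_\ell$.
\end{lemma}

\begin{proof}
The immediate successors of $[X]$ are the orbits of the sets obtained by deleting one element of $X$. Since $X\ne W$, we may assume by symmetry that $X\cap U\ne U$. If one part of $X$ is a singleton, we take it to be $X\cap U$. Since $\ell$ is prime, no nontrivial translation preserves $X\cap U$. Hence deleting different elements of $X\cap Z$ gives different orbits.

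If $X=\{z,z',u\}$, take $e=[\{z,u\}]$, $e'=[\{z',u\}]$ and $y=[\{z,z'\}]$. Now let $|X|\ge4$. If $|X\cap U|=1$, delete three different elements of $X\cap Z$ in turn. Otherwise both parts have at least two elements, and we delete in turn two different elements of $X\cap Z$ and one element of $X\cap U$.
\end{proof}

\begin{lemma}\label{lem:many}
If $k\ge9^\ell$, then $\mathbf F_{\ell,k}$ is not a p-morphic image of any $\mathbf V_n$.
\end{lemma}

\begin{proof}
Suppose that it is. By Lemmas~\ref{lem:square}, \ref{lem:count}(b) and~\ref{lem:orbits}, induction on $j$ gives $\delta(x)\le2\cdot3^{j-3}$ whenever $x$ is the orbit of a mixed set of size $j$, or a copy of it, and $3\le j<2\ell$. In particular $\delta(z^i)\le2\cdot3^{2\ell-4}$. Lemma~\ref{lem:count}(b), applied to $z^1,z^2,z^3$, bounds $\delta$ at the root by $2\cdot3^{2\ell-3}$. Lemma~\ref{lem:count}(a) now gives $k\le4\cdot3^{2\ell-3}<9^\ell$.
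\end{proof}

The same frames also work for the other two geometric logics.

\begin{lemma}\label{lem:XY}
For fixed $\ell$ and all sufficiently large $k$, the formula $\chi(\mathbf F_{\ell,k})$ belongs to $\Cheq\cap\mathsf X\cap\mathsf Y$.
\end{lemma}

\begin{proof}
For $\Cheq$, use Lemmas~\ref{lem:jankov} and~\ref{lem:many}.

Consider a p-morphism from the hull frame of $S$ into $\mathbf F_{\ell,k}$, where $k\ge2$. Let $C$ be a minimal hull with label $x$. If $x$ is maximal, then $C$ is a point. If $x$ has two distinct immediate successors, then $C$ is the convex hull of two minimal hulls with these labels, as in Lemma~\ref{lem:count}(b). Each extreme point of $C$ is then an extreme point of one of those two hulls. By Lemma~\ref{lem:orbits} and induction, $C$ has at most $2^{j-1}$ extreme points if $x$ comes from a mixed set of size $j$. This includes the points $z^i$ and the root.

Every smaller hull in $C$ omits an extreme point $v$ of $C$, and so lies in the hull of $(S\cap C)\setminus\{v\}$. As in Lemma~\ref{lem:count}(a), $x$ has at most as many immediate successors as $C$ has extreme points. Hence the root occurs as a label only if $k\le2^{2\ell-1}$. Rooted generated subframes of hull frames are hull frames, so this settles $\mathsf Y$.

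Finally, let $k>2^{2\ell-1}$, and suppose that the face frame of the $n$-dimensional cross-polytope is mapped onto $\mathbf F_{\ell,k}$. By the previous paragraph no proper face is sent to the root. Each $z^i$ labels a simplex with at most $h=2^{2\ell-2}$ vertices. Each such simplex lies in at least $2^{n-h}$ of the $2^n$ facets, and no facet contains two of them. Hence $k\le2^h$. This settles $\mathsf X$.
\end{proof}

\begin{theorem}\label{thm:interval}
Let $\Cheq\cap\mathsf X\cap\mathsf Y\subseteq\LL\subseteq\Med$. Then $\LL$ is not axiomatizable with finitely many variables. In particular, no logic between $\Cheq$ and $\Med$ is finitely axiomatizable.
\end{theorem}

\begin{proof}
Suppose that $\LL=\mathsf{IPC}+\Gamma$, where each formula of $\Gamma$ has at most $s$ variables. Choose an odd prime $\ell\ge2^s$, and choose $k$ as in Lemma~\ref{lem:XY}.

Let $\varphi\in\Gamma$, and take any valuation of its variables on $\mathbf F_{\ell,k}$. Identify those points $z^i$ that agree on these variables. This is a p-morphism of models onto $\mathbf F_{\ell,k'}$ for some $k'\le2^s\le\ell$. The image validates $\varphi$ by Lemma~\ref{lem:few}, since $\varphi\in\Med$. Hence $\varphi$ is true in the original model.

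So $\mathbf F_{\ell,k}$ is an $\LL$-frame. But it refutes $\chi(\mathbf F_{\ell,k})$, which belongs to $\LL$. This is a contradiction.
\end{proof}

\begin{corollary}
No modal companion of a logic in this interval is finitely axiomatizable.
\end{corollary}

\begin{proof}
If $\mathsf M$ is a modal companion of $\LL$, then $\mathsf{Grz}+\mathsf M$ is the greatest one. The greatest modal companion is finitely axiomatizable iff $\LL$ is \cite[Corollary 8]{She90}.
\end{proof}

\section{Decidability of $\Cheq$}\label{sec:dec}

A \emph{tile} $t$ has four colours $t_1^-,t_1^+,t_2^-,t_2^+$. A finite set $T$ of tiles \emph{tiles a torus} if there is a map $\tau:\Z_{n_1}\times\Z_{n_2}\to T$, for some $n_1,n_2\ge1$, such that for all $k,l$
\[
\tau(k,l)_1^+=\tau(k+1,l)_1^-,\qquad \tau(k,l)_2^+=\tau(k,l+1)_2^-.
\]
By repeating the tiling we may always assume $n_1=n_2\ge3$.

\begin{theorem}[Gurevich and Koryakov \cite{GK72}; see also \cite{Jea10}]\label{thm:GK}
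The set of all $T$ that tile a torus is $\Sigma^0_1$-complete under many-one reductions.
\end{theorem}

Reducing from this problem is the idea of \cite{AK26,Paw26}. From \cite{Paw26} we take the use of labelled subsets subject to demands, and of sets described by what they omit. In that construction the number of kinds of maximal points grows with $T$, and this forces the depth to grow. We use only three kinds of coordinates, and arrange that all information about tiles lies on a bounded number of levels.

\subsection{Markings}

Fix $T$. Throughout, $i\in\{1,2,3\}$ and $d\in\{1,2\}$. We use the following \emph{markers}:
\[
c_i,\ e_i,\ w_i;\qquad a_d,\ b_d;\qquad t\ \ (t\in T);\qquad \langle\kappa,d\rangle\ \ (\kappa\text{ a colour of }T).
\]
There will be three sorts: columns, rows and connectors. The markers $c_i$, $e_i$, $w_i$ indicate the presence of a coordinate of sort $i$, an element of sort $i$, and the whole of sort $i$. A connector joins two consecutive columns or rows, and $a_d,b_d$ indicate its two ends.

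A \emph{marking} of a finite set $N$ gives each subset of $N$ a set of markers, in such a way that supersets inherit markers. For sets $P,Q$ of markers, we say that $X\subseteq N$ \emph{matches} $[P\mid Q]$ if $X$ has all markers in $P$ and none in $Q$. The \emph{demand} $[P\mid Q]\Rightarrow[P'\mid Q']$ says that every set matching $[P\mid Q]$ has a subset matching $[P'\mid Q']$. Put $\mathbf w=\{w_1,w_2,w_3\}$ and $\bar c_i=\{c_j:j\ne i\}$.

\begin{definition}\label{def:marking}
A marking of $N$ is a \emph{$T$-marking} if the following conditions hold.
\begin{itemize}
\item[(B)] Every singleton has some $c_i$, and $N$ has $w_1,w_2,w_3$.
\item[(P1)] No set matches $[e_1,e_2\mid T]$.
\item[(P2)] No set matches $[\langle\kappa,d\rangle,\langle\kappa',d\rangle\mid\mathbf w]$ with $\kappa\ne\kappa'$.
\item[(D1)] $[m\mid\varnothing]\Rightarrow[m\mid\bar c_i]$ for $m\in\{e_i,w_i\}$.
\item[(D2)] $[w_i\mid\varnothing]\Rightarrow[e_i\mid w_i]$.
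\item[(D3)] $[e_d,w_3\mid\varnothing]\Rightarrow[a_d,e_3\mid w_3]$.
\item[(D4)] $[e_3,w_d\mid\varnothing]\Rightarrow[b_d,e_d\mid w_d]$.
\item[(D5)] $[t,a_d\mid\mathbf w]\Rightarrow[\langle t_d^+,d\rangle\mid c_d]$ for $t\in T$.
\item[(D6)] $[t,b_d\mid\mathbf w]\Rightarrow[\langle t_d^-,d\rangle\mid c_d]$ for $t\in T$.
\end{itemize}
\end{definition}

\begin{lemma}\label{lem:sound}
If some finite set has a $T$-marking, then $T$ tiles a torus.
\end{lemma}

\begin{proof}
By (B) and (D1), there are sets $W_i$ matching $[w_i\mid\bar c_i]$. By (B), every singleton in $W_i$ has $c_i$. Hence the $W_i$ are pairwise disjoint, and a set without $c_i$ is disjoint from $W_i$. Together with (D1), this gives, for $X\subseteq W_1\cup W_2\cup W_3$ and $m\in\{e_i,w_i\}$,
\begin{equation}\label{eq:pure}
X\text{ has }m\iff X\cap W_i\text{ has }m.
\end{equation}

An \emph{$i$-element} is a subset of $W_i$ matching $[e_i\mid w_i]$. By (D2) there are $i$-elements for each $i$; in particular, $\varnothing$ has no marker in $\mathbf w$. By \eqref{eq:pure}, a union of elements of distinct sorts has no marker in $\mathbf w$ either.

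Let $x$ be a $d$-element. By (D3), $x\cup W_3$ has a subset $S$ matching $[a_d,e_3\mid w_3]$. By \eqref{eq:pure}, $z=S\cap W_3$ is a $3$-element, and $x\cup z$ has $a_d$ because it includes $S$. In the same way, (D4) applied to $z\cup W_d$ gives a $d$-element $x'$ such that $x'\cup z$ has $b_d$.

There are only finitely many elements, so iterating $x\mapsto x'$ produces a cycle. For $d=1$ we get $1$-elements $x_k$ and $3$-elements $z_k$, for $k\in\Z_{n_1}$, such that $x_k\cup z_k$ has $a_1$ and $x_{k+1}\cup z_k$ has $b_1$. For $d=2$ we get $2$-elements $y_l$, for $l\in\Z_{n_2}$, with their own connectors. By (P1), choose a tile $\tau(k,l)$ that marks $x_k\cup y_l$.

Apply (D5) to $x_k\cup y_l\cup z_k$. The resulting subset is disjoint from $W_1$, so $y_l\cup z_k$ has $\langle\tau(k,l)_1^+,1\rangle$. Applying (D6) to $x_{k+1}\cup y_l\cup z_k$ shows that $y_l\cup z_k$ also has $\langle\tau(k+1,l)_1^-,1\rangle$. By (P2) the two colours are equal. The other direction is symmetric.
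\end{proof}

For the converse, we let elements be complements of singletons, so that two different elements of one sort already cover the sort. The sets $G_i$ below are spare coordinates, needed only in Section~\ref{sec:two}.

\begin{definition}\label{def:standard}
Let $\tau:\Z_n\times\Z_n\to T$ be a torus tiling with $n\ge3$. Let $G_1,G_2,G_3$ be disjoint finite sets of new points. Put
\[
N_i=(\Z_n\times\{i\})\cup G_i,\qquad N=N_1\cup N_2\cup N_3,\qquad E_i(k)=N_i\setminus\{(k,i)\}.
\]
In the \emph{standard marking} of $N$, a set has a marker iff it includes one of the \emph{generators} of that marker, as listed below for $k,l\in\Z_n$.
\[
\begin{array}{c|l}
\text{marker}&\text{generators}\\\hline
c_i&\{\nu\}\text{ with }\nu\in N_i\\
e_i&E_i(k)\\
w_i&N_i\\
a_d&E_d(k)\cup E_3(k)\\
b_d&E_d(k+1)\cup E_3(k)\\
t&E_1(k)\cup E_2(l)\text{ with }\tau(k,l)=t\\
\langle\kappa,1\rangle&E_3(k)\cup E_2(l)\text{ with }\tau(k,l)_1^+=\kappa\\
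\langle\kappa,2\rangle&E_1(k)\cup E_3(l)\text{ with }\tau(k,l)_2^+=\kappa
\end{array}
\]
\end{definition}

\begin{lemma}\label{lem:standard}
The standard marking is a $T$-marking.
\end{lemma}

\begin{proof}
Conditions (B) and (P1) are immediate. In (D1)--(D4), a generator of the first marker on the right-hand side can be chosen as the required subset.

A set with no marker in $\mathbf w$ includes at most one $E_i(k)$ for each $i$. This gives (P2). Suppose that such a set has $t$, so that it includes $E_1(k)\cup E_2(l)$ with $\tau(k,l)=t$. If it has $a_1$, it includes $E_3(k)\cup E_2(l)$, which matches $[\langle t_1^+,1\rangle\mid c_1]$. If it has $b_1$, it includes $E_3(k-1)\cup E_2(l)$. This set matches $[\langle t_1^-,1\rangle\mid c_1]$, because $\tau(k-1,l)_1^+=t_1^-$. The case $d=2$ is symmetric, so (D5) and (D6) hold.
\end{proof}

\subsection{Reduction}

Regard each marker as a propositional variable, and let $o,\bar o$ be two further variables. A point will have a marker when it \emph{refutes} that variable. For a formula $\rho$, put
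\[
\pi_\rho[P\mid Q]:=\bigwedge Q\to\Bigl(\rho\vee\bigvee P\Bigr).
\]
This formula is refuted at $x$ iff $x$ sees a point that refutes $\rho$ and matches $[P\mid Q]$. Let $R_T(\rho)$ be the conjunction of the formulas $\pi_\rho[P\mid Q]$ for the patterns in (P1) and (P2), and of the formulas
\[
\Bigl(\pi_\rho[P'\mid Q']\wedge\bigwedge Q\Bigr)\to\Bigl(\rho\vee\bigvee P\Bigr)
\]
for the demands $[P\mid Q]\Rightarrow[P'\mid Q']$ in (D1)--(D6). Then $R_T(\rho)$ holds at $x$ iff (P1), (P2) and (D1)--(D6) hold among the points of $x{\uparrow}$ that refute $\rho$. Define
\begin{align*}
\Psi_T&:=\bigl(R_T(\bot)\wedge\neg(c_1\wedge c_2\wedge c_3)\bigr)\to(w_1\vee w_2\vee w_3),\\
\Theta_T&:=R_T(\neg o)\wedge\bigl((c_1\wedge c_2\wedge c_3)\to(\neg o\vee\neg\neg o)\bigr)\wedge\bigl((w_1\vee w_2\vee w_3)\to(\neg o\vee\neg\bar o)\bigr),\\
\Phi_T&:=\Theta_T\to(\neg o\vee\neg\bar o).
\end{align*}
The use of two antipodal vertices in the next proof is due to Xiao \cite{Xia26}.

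\begin{lemma}\label{lem:refute}
If $\Psi_T\notin\Med$ or $\Phi_T\notin\Cheq$, then $T$ tiles a torus.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:sound} it suffices to find a $T$-marking.

Suppose that a point $N$ of a Medvedev model satisfies the antecedent of $\Psi_T$ and refutes its consequent. Give each nonempty subset of $N$ the markers that it refutes, and give $\varnothing$ none. This is a $T$-marking.

Now suppose that a face of a cube satisfies $\Theta_T$ and refutes $\neg o\vee\neg\bar o$. Take a minimal such face $C$. It has a vertex $v$ satisfying $o$ and a vertex $\bar v$ satisfying $\bar o$. By minimality, every vertex of $C$ satisfying $o$ spans $C$ together with $\bar v$, and so is the antipode of $\bar v$ in $C$. Hence $v$ is the only such vertex. The subfaces of $C$ refuting $\neg o$ are therefore exactly those containing $v$.

Let $N$ be the set of free coordinates of $C$. Each $X\subseteq N$ is the set of free coordinates of exactly one subface containing $v$. Give $X$ the markers that this subface refutes. The conjunct $R_T(\neg o)$ yields (P1), (P2) and (D1)--(D6). Every edge at $v$ refutes $\neg o\vee\neg\neg o$, so the other two conjuncts of $\Theta_T$ yield (B).
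\end{proof}

\begin{lemma}\label{lem:counter}
Let $N$ carry a standard marking.
\begin{enumerate}
\item[(a)] If each point of a model on $\mathbf P_0(N)$ refutes exactly the markers that it has, then the root refutes $\Psi_T$.
\item[(b)] Consider a model on the cube with coordinates $N$. Suppose that $\varnothing$ is the only vertex satisfying $o$, that $N$ is the only vertex satisfying $\bar o$, and that each face $[\varnothing,X]$ refutes exactly the markers that $X$ has. Then the root refutes $\Phi_T$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (a) restates Lemma~\ref{lem:standard}. In (b), the faces refuting $\neg o$ are the faces $[\varnothing,X]$. Such a face refutes $\neg\neg o$ iff $X\ne\varnothing$, and it refutes $\neg\bar o$ iff $X=N$. So $\Theta_T$ holds by Lemma~\ref{lem:standard}, while the root refutes $\neg o\vee\neg\bar o$.
\end{proof}

\subsection{Finite frames}

\begin{lemma}\label{lem:depth}
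If $T$ tiles a torus, then $\Psi_T$ is refuted on a $\Med$-frame of depth $9$, and $\Phi_T$ is refuted on a $\Cheq$-frame of depth $10$.
\end{lemma}

\begin{proof}
Take the standard marking with all $G_i$ empty. For $X\subseteq N$, let $s_i(X)=X\cap N_i$ if this set is $\varnothing$, $N_i$ or some $E_i(k)$, and let $s_i(X)=\ast$ otherwise. Order these values by
\[
N_i<E_i(k)<\ast<\varnothing,
\]
with the $E_i(k)$ pairwise incomparable. Since $n\ge3$, the map $s=(s_1,s_2,s_3)$ is a p-morphism from $\Pow(N)$ onto the product $\mathbf D$ of these three frames of depth $4$. The depth of $\mathbf D$ is $10$. The markers of $X$ depend only on $s(X)$, so we may let $s(X)$ refute exactly these markers.

Only $\varnothing$ is sent to the top of $\mathbf D$. Removing this top gives a p-morphic image of $\mathbf P_0(N)$ of depth $9$. It refutes $\Psi_T$ by Lemma~\ref{lem:counter}(a).

Next extend $\mathbf D$ to a frame $\mathbf K$ by adding two maximal points $r,\bar r$ and a point $r'$ that sees both. Every point of $\mathbf D$ other than its top sees $r$. The root is the only point of $\mathbf D$ that sees $r'$ or $\bar r$. The depth of $\mathbf K$ is still $10$. Map the cube onto $\mathbf K$ by
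\[
[u,v]\mapsto\begin{cases}
s(v)&\text{if }u=\varnothing,\\
r&\text{if }u\ne\varnothing\text{ and }v\ne N,\\
r'&\text{if }\varnothing\ne u\ne N\text{ and }v=N,\\
\bar r&\text{if }u=v=N.
\end{cases}
\]
In each case, the images of the subfaces of $[u,v]$ are exactly the points seen by the image of $[u,v]$. So this is a p-morphism. Make all markers true at the three new points, $o$ true only at the top of $\mathbf D$, and $\bar o$ true only at $\bar r$. The induced valuation on the cube satisfies Lemma~\ref{lem:counter}(b). Hence $\mathbf K$ refutes $\Phi_T$.
\end{proof}

\begin{theorem}\label{thm:frames}
Let $\Cheq\subseteq\LL\subseteq\Cheq+\bd_{10}$. Then $\LL$ is not recursively axiomatizable, and it is undecidable whether a finite poset of depth at most $10$ is an $\LL$-frame. The same holds, with depth at most $9$, if $\Med\subseteq\LL\subseteq\Med+\bd_9$.
\end{theorem}

\begin{proof}
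We treat the first case; for the second, use $\Psi_T$. By Lemmas~\ref{lem:refute} and~\ref{lem:depth}, the following are equivalent: $T$ tiles a torus; $\Phi_T\notin\LL$; some $\LL$-frame of depth at most $10$ refutes $\Phi_T$. By Theorem~\ref{thm:GK}, $\LL$ is not recursively enumerable.

We now bound the size of a refuting frame in the usual way. Let $\Phi_T$ have $j$ variables. Define the \emph{type} of a point $x$ of a model recursively, as the pair consisting of the set of these variables true at $x$ and the set of types of the points strictly above $x$. Put one type strictly below another if the latter belongs to the second component of the former. Sending points to their types is a p-morphism of models, and it does not increase depth.

A model of depth at most $h$ has at most $\theta_h$ types, where $\theta_0=0$ and $\theta_{h+1}=2^{j+\theta_h}$. Thus $T$ tiles a torus iff $\Phi_T$ is refuted on an $\LL$-frame of depth at most $10$ with at most $\theta_{10}$ points. An algorithm recognizing the $\LL$-frames of depth at most $10$ would decide this condition, contrary to Theorem~\ref{thm:GK}.
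\end{proof}

\begin{corollary}
No recursively enumerable set of formulas has exactly the finite $\Cheq$-frames as its finite frames. Moreover, the least $n$ such that $\mathbf V_n$ maps onto a given rooted $\Cheq$-frame has no computable bound in terms of the size of the frame, even for frames of depth at most $10$. The corresponding statements hold for $\Med$.
\end{corollary}

\begin{proof}
The finite $\Cheq$-frames are recursively enumerable, since we can search for p-morphisms from cubes onto their rooted generated subframes. A set of formulas as in the statement would make the complement recursively enumerable too. A computable bound would make the search finite. Either would contradict Theorem~\ref{thm:frames}. The argument for $\Med$ is the same.
\end{proof}

\begin{remark}
The depth cannot be lowered to $3$. In a $\Cheq$-frame, a point of depth $2$ that sees two maximal points labels an edge, so it sees no others. A minimal face labelled by a root of depth $3$ has all its vertices in two opposite facets, so such a root sees at most four maximal points. A rooted $\Cheq$-frame of depth $3$ is thus described by boundedly many numbers, which count the points of depth $2$ below each set of maximal points. Lowering one of these numbers to a smaller positive value gives a p-morphic image. By Dickson's lemma, the $\Cheq$-frames of depth at most $3$ form a decidable class. The depths $4,\dots,9$ remain open.
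\end{remark}

\subsection{Two variables}\label{sec:two}

We now replace the variables of $\Phi_T$ by formulas in $p$ and $q$. Substitutions of this kind are familiar for $\mathsf{IPC}$ \cite{Ryb06}. Here the auxiliary frames have to be placed inside a cube so that they do not interfere with one another. For the auxiliary frames we use a standard ladder of width three.

\begin{definition}
For $h\ge0$, the frame $\mathbf H_h$ has a top, a root, and points $(j,k)$ for $0\le j\le h$ and $k\in\Z_3$. Apart from the top and the root, its order is generated by $(j+1,k)<(j,k')$ for $k'\ne k$. Let $p$ be true only at the top and at $(0,1)$, and let $q$ be true only at the top and at $(0,0)$. Define
\begin{gather*}
\alpha_{0,0}:=q\to p,\qquad \alpha_{0,1}:=p\to q,\qquad \alpha_{0,2}:=(\alpha_{0,0}\wedge\alpha_{0,1})\to(p\vee q),\\
\alpha_{j+1,k}:=\alpha_{j,k}\to(\alpha_{j,k+1}\vee\alpha_{j,k+2}),\qquad
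\gamma_j:=\bigwedge_{k\in\Z_3}\alpha_{j+1,k}\to\bigvee_{k\in\Z_3}\alpha_{j,k}.
\end{gather*}
\end{definition}

\begin{lemma}\label{lem:ladder}
A point of $\mathbf H_h$ refutes $\gamma_j$ iff $j=h$ and the point is the root.
\end{lemma}

\begin{proof}
We claim that $\alpha_{j,k}$ is refuted exactly at the points seeing $(j,k)$, and so nowhere if $j>h$. For $j=0$ this follows from the valuation. For the induction step, note that $(j+1,k)$, if it exists, is the only point that sees $(j,k+1)$ and $(j,k+2)$ but not $(j,k)$. If it does not exist, there is no such point.

So $\gamma_j$ is refuted at $x$ iff $x$ sees a point that sees all three points of level $j$ and none of level $j+1$. There is such a point only when $j=h$, and then it is the root.
\end{proof}

Call the markers other than $c_1,c_2,c_3$ \emph{large}, and give them distinct numbers $h(m)$. Let $\Phi_T^*$ be the result of the following substitution in $\Phi_T$:
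\begin{align*}
o^*&:=\neg p\wedge q,& c_1^*&:=q\to\bigl(\neg o^*\vee\neg(p\wedge q)\bigr),\\
\bar o^*&:=\neg p\wedge\neg q,& c_2^*&:=(c_1^*\wedge c_3^*)\to(\neg o^*\vee q),\\
m^*&:=\neg\neg(p\wedge q)\to\gamma_{h(m)}\quad(m\text{ large}),& c_3^*&:=\neg(p\wedge\neg q).
\end{align*}

\begin{lemma}\label{lem:two}
If $T$ tiles a torus, then $\Phi_T^*\notin\Cheq$.
\end{lemma}

\begin{proof}
For each large marker $m$ and each $i$, choose sets $A_{m,i}$ and $B_{m,i}$, all pairwise disjoint, as follows. The set $A_{m,i}$ has two elements. The set $B_{m,i}$ carries a p-morphism $f_{m,i}$ from $\Pow(B_{m,i})$ onto $\mathbf H_{h(m)}$ that sends only $B_{m,i}$ to the root; see Lemma~\ref{lem:top}. Let $G_i=\bigcup_m(A_{m,i}\cup B_{m,i})$, and take the standard marking of $N$. For $X\subseteq N$ put
\[
g_{m,i}(X)=\begin{cases}
f_{m,i}(X\cap B_{m,i})&\text{if }A_{m,i}\subseteq X\text{ and }X\cup B_{m,i}\text{ has }m,\\
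\text{the top of }\mathbf H_{h(m)}&\text{otherwise.}
\end{cases}
\]
This is an order-preserving map on $\Pow(N)$, and
\begin{equation}\label{eq:root}
g_{m,i}(X)\text{ is the root}\iff A_{m,i}\cup B_{m,i}\subseteq X\text{ and }X\text{ has }m.
\end{equation}

We define a valuation on the cube with coordinates $N$. A face $[u,v]$ refutes $p$ or $q$ exactly in the following cases.
\begin{enumerate}
\item[(i)] It refutes $p$ if it contains the vertex $\varnothing$ or the vertex $N$.
\item[(ii)] It refutes $q$ if it contains the vertex $N$, a vertex $\{\nu\}$ with $\nu\in N_3$, or an edge $[\varnothing,\{\nu\}]$ with $\nu\in N_2$.
\item[(iii)] If $u\subseteq A_{m,i}$, it refutes those of $p,q$ that $g_{m,i}(v)$ refutes.
\end{enumerate}
Each condition passes to larger faces, so this is a valuation. We show that the truth sets of the starred formulas satisfy the hypotheses of Lemma~\ref{lem:counter}(b).

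\emph{Vertices.} If $v\subseteq A_{m,i}$ or $|v|\le1$, then $g_{m,i}(v)$ is the top. So (iii) has no effect on vertices or on edges at $\varnothing$. Hence $o^*$ holds at the vertex $\varnothing$ only, $\bar o^*$ holds at the vertex $N$ only, and $p\wedge\neg q$ holds exactly at the vertices $\{\nu\}$ with $\nu\in N_3$. All other vertices satisfy $p\wedge q$.

\emph{The markers $c_i$.} The face $[\varnothing,X]$ refutes $c_3^*$ iff $X$ meets $N_3$, by the description of the vertices.

It refutes $c_1^*$ iff, for some $Y\subseteq X$, the face $[\varnothing,Y]$ satisfies $q$ and has a vertex satisfying $p\wedge q$. Such a $Y$ is nonempty, and is contained in $N_1$ by (ii). Conversely, any singleton in $X\cap N_1$ is such a $Y$.

It refutes $c_2^*$ iff, for some $Y\subseteq X$ disjoint from $N_1\cup N_3$, the face $[\varnothing,Y]$ refutes $q$. Such a $Y$ is a nonempty subset of $N_2$. Conversely, any singleton in $X\cap N_2$ is such a $Y$. So in all three cases $[\varnothing,X]$ refutes $c_i^*$ iff $X$ has $c_i$.

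\emph{Large markers.} Call a face \emph{plain} if it satisfies $\neg\neg(p\wedge q)$, that is, if all its vertices satisfy $p\wedge q$. Let $[u,v]$ be plain. Then $u\ne\varnothing$, and only (iii) affects the subfaces of $[u,v]$. If $u$ is contained in no $A_{m,i}$, then $p$ and $q$ hold on all these subfaces, and so does every $\gamma_j$.

Otherwise $u\subseteq A_{m,i}$ for exactly one pair $(m,i)$, since these sets are disjoint. Send a subface $[u',v']$ of $[u,v]$ to $g_{m,i}(v')$ if $u'\subseteq A_{m,i}$, and to the top of $\mathbf H_{h(m)}$ otherwise. This map preserves the order and the valuation. Suppose that the image of $[u',v']$ is not the top and sees $y$. Choose $B'\subseteq v'\cap B_{m,i}$ with $f_{m,i}(B')=y$. Then $[u',(v'\setminus B_{m,i})\cup B']$ is a subface with image $y$. So the map is a p-morphism of models.

By Lemma~\ref{lem:ladder} and \eqref{eq:root}, a plain face $[u,v]$ therefore refutes $\gamma_{h(m)}$ iff
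\[
v\text{ has }m,\quad\text{and}\quad u\subseteq A_{m,i}\ \text{ and }\ A_{m,i}\cup B_{m,i}\subseteq v\ \text{ for some }i.
\]
If $[\varnothing,X]$ refutes $m^*$, then it has such a plain subface, so $X$ has $m$. Conversely, suppose that $X$ includes a generator $Y$ of $m$. Then $Y\ne N$, and $Y$ includes some $G_i$. The face $[A_{m,i},Y]$ is plain, since its vertices have at least two elements and differ from $N$. It refutes $\gamma_{h(m)}$, so $[\varnothing,X]$ refutes $m^*$.

By Lemma~\ref{lem:counter}(b), the root refutes $\Phi_T^*$.
\end{proof}

\begin{theorem}\label{thm:two}
The two-variable fragment of $\Cheq$ is $\Pi^0_1$-complete under many-one reductions. Its one-variable fragment is decidable.
\end{theorem}

\begin{proof}
Searching through the frames $\mathbf V_n$ shows that $\Cheq$ is $\Pi^0_1$. If $T$ tiles no torus, then $\Phi_T\in\Cheq$ by Lemma~\ref{lem:refute}, and hence $\Phi_T^*\in\Cheq$ by substitution. If $T$ tiles a torus, then $\Phi_T^*\notin\Cheq$ by Lemma~\ref{lem:two}. Since $\Phi_T^*$ is computable from $T$, Theorem~\ref{thm:GK} gives completeness.

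The one-variable fragment of any intermediate logic is a filter of the Rieger--Nishimura lattice \cite{Nis60}. Every such filter is principal, since each element other than the greatest has finitely many elements below it. So the fragment consists of the one-variable formulas intuitionistically implied by a single formula, and it is decidable.
\end{proof}

\begin{corollary}
The two-variable fragment of $\LL_\infty$, and of every other modal companion of $\Cheq$, is not recursively enumerable.
\end{corollary}

\begin{proof}
The G\"odel translation introduces no new variables.
\end{proof}

\end{document}
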